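\documentclass{elsarticle}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
\newtheorem{prob}[thm]{Problem}

\def\ot{\operatorname{ot}}
\def\rng{\operatorname{rng}}
\def\res{{\restriction}}
\def\cat{{}^\frown}
\def\cS{\mathcal S}
\def\cF{\mathcal F}
\def\cB{\mathcal B}
\def\cG{\mathcal G}
\def\cA{\mathcal A}
\def\cE{\mathcal E}
\def\bP{\mathbb P}

\begin{document}

\title{Cascades, Kat\v etov Order and P-points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all analytic ideals $J$ for which the existence of a $J$-ultrafilter, in the sense of J.~E.~Baumgartner, entails the existence of a P-point. They are the ideals that lie Kat\v etov below a member of an explicit $\omega_1$-sequence of Borel ideals. For such $J$ every $J$-ultrafilter has (ZFC) a P-point below it. On the other hand, there is a model without P-points in which a single ultrafilter is a $J$-ultrafilter for all the remaining analytic $J$. In particular, the existence of a P-point follows neither from that of a scattered, or even discrete, ultrafilter, nor from that of a $J_{\omega^{\omega+1}}$-ultrafilter.
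\end{abstract}

\maketitle

\section{Introduction}

Let $J$ be a hereditary family of subsets of a set $X$, that is, a family closed under subsets. Following Baumgartner \cite{Baum}, an ultrafilter $u$ on $\omega$ is a \emph{$J$-ultrafilter} if every $f:\omega\to X$ maps some member of $u$ onto a member of $J$. P-points are of this form, and so are discrete, scattered and nowhere dense ultrafilters; see also \cite{Brendle,BF}. The \emph{ordinal} ultrafilters arise from the families $J_\theta$ of subsets of $\omega_1$ of order type less than $\theta$. A $J_{\omega^\alpha}$-ultrafilter is \emph{strict} if it is not a $J_{\omega^\beta}$-ultrafilter for any $\beta<\alpha$.

Shelah proved that there may be no P-points (see \cite{PIF,BJ}, and \cite{CG} for another proof). Which of Baumgartner's classes must disappear together with them? Some must. A strict $J_{\omega^{\alpha+2}}$-ultrafilter has a P-point below it in the Rudin--Keisler order \cite[Theorem 4.6]{Baum}. So does a $J_{\omega^\omega}$-ultrafilter, by the work of Laflamme \cite{Laf}; in fact Starosolski \cite{Star} showed that it is a $J_{\omega^n}$-ultrafilter for a finite $n$. Other classes can survive. This was shown for nowhere dense ultrafilters by Shelah \cite[Theorem 3.1]{Baum}, and recently for Laver ultrafilters by Horvath and \"Ozalp \cite{HO}. Baumgartner observed that Shelah's argument breaks down for scattered sets, and left the following possibility open.

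\medskip
\noindent\cite[Section 3]{Baum} ``\dots it is conceivable that the existence of a P-point ultrafilter follows from the existence of a scattered ultrafilter.''
\medskip

We settle the general question for all analytic hereditary families on countable sets. For an ideal $I$ on a set $Y$, write $J\le_K I$ if there is $f:Y\to X$ with $f^{-1}[A]\in I$ for all $A\in J$. For $0<\alpha<\omega_1$ let $\omega^{(\alpha)}$ be the set of finitely supported functions $x:\alpha\to\omega$, and let $\cS_\alpha$ be the ideal on $\omega^{(\alpha)}$ generated by the sets
$$\{x:x(\beta)\le n\}\quad(\beta<\alpha,\ n<\omega),\qquad
\{x:x(\beta)\le g(x(\gamma))\}\quad(\beta<\gamma<\alpha,\ g\in\omega^\omega).$$
Up to the order of coordinates, $\cS_n$ is the Fubini power $\mathrm{Fin}^n$. The ideal $\cS_\omega$ is a close relative of the inductive limit of these powers studied in \cite{DSR,Kwela}. In the language of Puritz \cite{Puritz}, $\cS_\alpha$ describes a decreasing $\alpha$-sequence of skies.

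Our main result (Theorem \ref{main}) says that, for an analytic hereditary $J$, \emph{the existence of a $J$-ultrafilter implies the existence of a P-point in all generic extensions if and only if $J\le_K\cS_\alpha$ for some $\alpha<\omega_1$.} All the negative cases are witnessed by one model and one ultrafilter (Theorem \ref{model}). This ultrafilter is discrete, so the implication considered by Baumgartner is not provable. It is also a strict $J_{\omega^{\omega+1}}$-ultrafilter, so $\omega^\omega$ is the exact threshold for ordinal ultrafilters.

The closest general results known to us are those of Filip\'ow, Kowitz and Kwela \cite{FKK}. They use the Kat\v etov order to decide, under CH, when some $J$-ultrafilter is not itself a P-point. Our ultrafilter is generated by $\aleph_1$ sets. The consistency of such an ultrafilter with the absence of P-points, a question of Nyikos, was announced by Shelah as a goal of the series of papers begun in \cite{Nice}, and we claim no priority for it.

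\section{Preliminaries}

Ultrafilters are free and on $\omega$ unless stated otherwise, although an image $f(u)$ may be principal. Note that $u$ fails to be a $J$-ultrafilter exactly when $J$ is Kat\v etov below the ideal dual to $u$. A set is \emph{positive} for a filter if it meets every member of the filter. ``Bounding'' means $\omega^\omega$-bounding, and a \emph{model} is a countable elementary submodel of a sufficiently large $H(\chi)$. We use the following standard facts; see \cite{BJ,PIF}.

\begin{enumerate}
\item[(S1)] Let $v$ be a P-point. Consider the game in which player I plays members of $v$, player II answers with finite subsets of them, and II wins if the union of her answers is in $v$. Player I has no winning strategy.
\item[(S2)] If $W$ is a Ramsey ultrafilter, the sets $[A]^l$, $A\in W$, generate an ultrafilter $W^l$. Each free image of $W^l$ is isomorphic to some $W^{l'}$, $l'\ge1$, and so has $W$ as an image. Under CH there are $2^{\aleph_1}$ Ramsey ultrafilters.
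\item[(S3)] In a proper bounding extension, each $\omega$-sequence of ground model objects is covered, term by term, by a ground model sequence of finite sets. A Ramsey ultrafilter that generates an ultrafilter there generates a Ramsey one.
\item[(S4)] Countable support iterations of proper bounding forcings, and their quotients, are proper and bounding. A P-point that generates an ultrafilter at all stages before a limit stage does so at that stage \cite{BS}. If CH holds, the length is $\omega_2$ and the iterands have size at most continuum, then the iteration is $\aleph_2$-cc, CH holds at the intermediate stages, and every real appears at one of them.
\end{enumerate}

A \emph{sequential cascade} \cite{DolMyn} is a rooted tree without infinite branches in which each non-maximal node has countably infinitely many immediate successors. A \emph{subcascade} is a subtree containing the root in which these nodes keep infinitely many successors. We identify $[\omega]^l$ with the set of increasing $l$-tuples, which is the set of maximal nodes of a sequential cascade of rank $l$. This cascade is isomorphic to each of its subcascades.

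A \emph{system} of length $\alpha$ is a sequence $s=\langle a_\beta,U_\beta:\beta<\alpha\rangle$, with $a_\beta:\omega\to\omega$ and $U_\beta\subset\omega$, such that the sets
$$U_\beta,\qquad\{k:a_\beta(k)>n\},\qquad\{k:a_\beta(k)>g(a_\gamma(k))\}\quad(\beta<\gamma,\ g\in\omega^\omega)$$
generate a proper filter $\cF_s$. The filter dual to $\cS_\alpha$ is of this form, once $\omega^{(\alpha)}$ is identified with $\omega$. In a bounding extension, $\cF_s$ is generated by its ground model members.

Let $d=\{\beta_0>\dots>\beta_{l-1}\}\subset\alpha$ be nonempty. A \emph{$d$-cascade} is a map $O:[\omega]^l\to\bigcap_{\beta\in d}U_\beta$ such that, for all $i<l$,
$$a_{\beta_i}(O(x))=a_{\beta_i}(O(x'))\iff x\res(i+1)=x'\res(i+1).$$
We regard $d=d(O)$ as part of $O$, and put $O[A]=\{O(x):x\in[A]^l\}$ for $A\subset\omega$. In the next three propositions $s$ is a system of length $\alpha$, where $0<\alpha<\omega_1$, and $\langle d_j\rangle$ is an increasing sequence of nonempty finite sets with union $\alpha$.

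\begin{propo}\label{positive}
A set $Y$ is $\cF_s$-positive if and only if it contains the range of a $d$-cascade for every nonempty finite $d\subset\alpha$.
\end{propo}

\begin{proof}
Suppose finitely many generators of $\cF_s$ are given, their indices lie in $d$, and $O$ is a $d$-cascade. Choose $x(0),x(1),\dots$ successively, so large that $a_{\beta_i}(O(x))$ exceeds the finitely many bounds imposed on it by constants and by the earlier values. Then $O(x)$ belongs to all the given generators. We shall refer to this as choosing $x$ \emph{fast}.

Conversely, let $Y$ be positive, and let $Z\subset\omega^l$ be the image of $Y\cap\bigcap_{\beta\in d}U_\beta$ under $(a_{\beta_0},\dots,a_{\beta_{l-1}})$. Call $t\in\omega^{\le l}$ bad if $Z$ does not contain all maximal nodes of any subcascade of the tree above $t$. Almost all successors of a bad node are bad. So if the root were bad, there would be $n$ and $g$ such that no $z$ with $z_0>n$ and $z_{i+1}>g(z_i)$ for all $i$ belongs to $Z$. This contradicts the positivity of $Y$. Thus $Z$ contains the maximal nodes of a subcascade. Thin it out so that distinct nodes of the same length have distinct last entries, and choose preimages.
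\end{proof}

\begin{propo}\label{extend}
If the sets $Y_j$, $j<\omega$, are $\cF_s$-positive, then $s$ extends to a system of length $\alpha+1$ in which $U_\alpha\cap a_\alpha^{-1}(j)\subset Y_j$ for all $j$.
\end{propo}

\begin{proof}
Take $d_j$-cascades $O_j$ with $\rng O_j\subset Y_j$. Passing to subcascades, whose maximal nodes are chosen one at a time, make the ranges pairwise disjoint. Let $U_\alpha$ be their union, and let $a_\alpha=j$ on $\rng O_j$. Finitely many generators are met by $O_j(x)$ for a large $j$ and a fast $x$.
\end{proof}

\begin{propo}\label{universal}
The ideal dual to $\cF_s$ is Kat\v etov below $\cS_{\alpha+1}$.
\end{propo}

\begin{proof}
Take $d_j$-cascades $O_j$. For $x\in\omega^{(\alpha+1)}$ let $j(x)$ be the largest $j\le x(\alpha)$ such that $x$ is strictly decreasing on $d_j$, and put $f(x)=O_{j(x)}(x[d_{j(x)}])$. Put $f(x)=0$ if there is no such $j$.

Fix $j_0$. Outside a member of $\cS_{\alpha+1}$ we have $j(x)\ge j_0$, and $x$ is strictly decreasing on $d_{j_0}\cup\{\alpha\}$. Consider only such $x$, and indices $\beta,\gamma\in d_{j_0}$. Then $f(x)\in U_\beta$. The value $a_\beta(f(x))$ is determined by $j(x)$ and by the initial segment of $x[d_{j(x)}]$ that ends with $x(\beta)$, and for a fixed $j(x)$ it is one-to-one in this segment. Since $j(x)\le x(\alpha)<x(\gamma)$, the value $a_\gamma(f(x))$ is bounded by a function of $x(\gamma)$. Moreover $a_\beta(f(x))$ exceeds any given bound once $x(\beta)$ is large enough in terms of that bound and of $x(\alpha)$. Hence the preimage of each generator of $\cF_s$ has its complement in $\cS_{\alpha+1}$.
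\end{proof}

The positive half of the main theorem is an elementary argument about skies; compare \cite[Lemma 3.2]{Laf}.

\begin{propo}\label{zfc}
If $J\le_K\cS_\alpha$ for some $\alpha<\omega_1$, then every $J$-ultrafilter has a P-point below it.
\end{propo}

\begin{proof}
Let $u$ have no P-point below it. We construct functions $a_\beta$, $\beta<\alpha$, none of them constant modulo $u$, such that $a_\beta>g\circ a_\gamma$ modulo $u$ for all $\beta<\gamma$ and all $g$. Let $a_0$ be the identity. As $a_\beta(u)$ is not a P-point, some $h$ is neither constant nor finite-to-one on any of its members; put $a_{\beta+1}=h\circ a_\beta$. At a limit $\gamma$, list the earlier functions as $b_0,b_1,\dots$ and put
$$a_\gamma(k)=\max\{n\le k:b_i(k)\ge n\text{ for all }i<n\}.$$
Modulo $u$ this function is unbounded and is at most $a_{\beta+1}$ for each $\beta<\gamma$, so it is as required.

Now send $k$ to the element of $\omega^{(\alpha)}$ that equals $a_\beta(k)$ at $\beta\in d_k$ and $0$ elsewhere. This shows that $\cS_\alpha$, and hence $J$, is Kat\v etov below the dual of $u$.
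\end{proof}

\section{A generic ultrafilter}

Let $V_0$ satisfy CH, $2^{\aleph_1}=\aleph_2$, and $\diamondsuit$ on the ordinals below $\omega_2$ of cofinality $\omega_1$. Force with the systems of countable length, ordered by end extension. This forcing is $\sigma$-closed and has size $\aleph_1$, so the extension $V$ has the same reals and satisfies the same three hypotheses.

By Proposition \ref{extend} the generic system $\langle a_\beta,U_\beta\rangle$ has length $\omega_1$. Let $\cF_\gamma$ be the filter of its restriction to $\gamma$, and put $u=\bigcup_{\gamma<\omega_1}\cF_\gamma$. By the same proposition $u$ is an ultrafilter, and
\begin{equation}\label{coinitial}
\text{for all }X_0,X_1,\ldots\in u\text{ there is }\xi\text{ with }U_\xi\cap a_\xi^{-1}(j)\subset X_j\text{ for all }j.
\end{equation}
From now on a \emph{cascade}, without further qualification, is a $d$-cascade of the generic system that belongs to $V$. We need two more consequences of genericity.

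\begin{propo}\label{branch}
In $V$, let $T$ be a tree of finite sequences, and let $Y_\tau\subset\omega$ for $\tau\in T$. For an infinite branch $b$ put $Y_b=\bigcup_nY_{b\res n}$. Suppose that for every model $N$ containing a certain parameter there is an infinite branch $b$, with all $b\res n\in N$, such that $Y_b$ is $\cF_{N\cap\omega_1}$-positive. Then $Y_b\in u$ for some infinite branch $b$.
\end{propo}

\begin{proof}
In $V_0$, let $s_0$ force the hypothesis, and let $N_0$ be a model containing $s_0$ and the relevant names. Let $s$ be the union of an $N_0$-generic sequence of extensions of $s_0$. Its length is $N_0\cap\omega_1$.

In an extension by a generic filter $\Gamma\ni s$, apply the hypothesis to $N=N_0[\Gamma]$, noting that $N\cap V_0=N_0$. We get a branch $b$ and names $\dot\tau_n\in N_0$ for $b\res n$. The sequences $\langle\dot\tau_n\rangle$ and $\langle Y_{b\res n}\rangle$ belong to $V_0$, and their terms belong to $N_0$. Since $s$ decides all statements with parameters in $N_0$, it forces that the $\dot\tau_n$ form a branch whose associated set is $Y_b$. This set is $\cF_s$-positive, so by Proposition \ref{extend} some extension of $s$ forces it into $u$. The conclusion follows by density.
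\end{proof}

Fix in $V_0$ a Ramsey ultrafilter $W$, a $\subset^*$-decreasing sequence $\langle A_\xi:\xi<\omega_1\rangle$ generating $W$ modulo finite sets, and a continuous increasing chain $\langle M_\xi:\xi<\omega_1\rangle$ of countable sets with union $H(\omega_1)$. The ultrafilter $W$ is auxiliary, and will be chosen to suit each initial part of the iteration.

Let $E$ be the set of limit $\gamma<\omega_1$ for which there are cascades $O^\gamma_j\in M_\gamma$, $j<\omega$, with pairwise disjoint ranges, such that the sets $d(O^\gamma_j)$ increase to $\gamma$ and
\begin{equation}\label{E}
U_\gamma=\bigcup_jO^\gamma_j[A_\gamma],\qquad a_\gamma(O^\gamma_j(x))=\min x,\qquad a_{\gamma+1}(O^\gamma_j(x))=j.
\end{equation}
We fix such cascades for each $\gamma\in E$.

\begin{propo}\label{stationary}
The set $E$ is stationary.
\end{propo}

\begin{proof}
Take $N_0$ and $s$ as in the last proof, with a name for a club and the chain $\langle M_\xi\rangle$ in $N_0$. Then $s$ forces $\gamma=N_0\cap\omega_1$ into the club, and $N_0\cap H(\omega_1)=M_\gamma$. Let nonempty finite sets $d_j$ increase to $\gamma$.

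Choose recursively $d_j$-cascades $O_j\in N_0$ with pairwise disjoint ranges, such that some $a_\xi$, $\xi<\gamma$, is constant on $\rng O_j$. This is possible because the complement of the earlier ranges is positive. It therefore contains a $(d_j\cup\{\xi\})$-cascade, where $\xi=\max d_j+1$, and we can fix the first entry and apply elementarity.

Extend $s$ by \eqref{E} and $U_{\gamma+1}=U_\gamma$. Consider finitely many generators with indices in $d\cup\{\gamma,\gamma+1\}$, where $d\subset\gamma$. They are met by $O_j(x)$ if $j$ is large, $d\subset d_j\setminus\{\max d_j\}$, and $x\subset A_\gamma$ is fast. So the extension is a system, and it forces $\gamma\in E$.
\end{proof}

In a proper extension of $V$, let $\cB$ be a set of cascades. We say that $\gamma\in E$ \emph{accepts} $\cB$ if there is $U\in u$ such that $O^\gamma_j\in\cB$ for all $j\in a_{\gamma+1}[U]$. We call $\cB$ \emph{large} if it is accepted by all $\gamma\in E$ in some club. The large sets form a proper filter, which contains $\{O:e\subset d(O)\}$ for every finite $e\subset\omega_1$. An extension of $V$ is \emph{tame} if it is proper and bounding and $W$ generates an ultrafilter in it.

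\begin{propo}\label{cover}
Let $V'\subset V''$ be tame extensions, $V''$ being a proper extension of $V'$, and let $u$ generate an ultrafilter in $V'$. Let $\cB\in V'$ be not large in $V'$, and let $O\mapsto A_O\in W$ be a function in $V''$ defined on all cascades. Then for unboundedly many $\gamma\in E$ there is $U\in u$ such that, for all $j\in a_{\gamma+1}[U]$,
$$O^\gamma_j\notin\cB\qquad\text{and}\qquad U\cap a_{\gamma+1}^{-1}(j)\subset O^\gamma_j[A_{O^\gamma_j}].$$
\end{propo}

\begin{proof}
The set of $\gamma\in E$ that do not accept $\cB$ is stationary in $V'$, hence in $V''$. For club many $\gamma$ we have $A_\gamma\subset^*A_O$ for all $O\in M_\gamma$. Take $\gamma$ with both properties. As $u$ generates an ultrafilter in $V'$, there is $U'\in u$ with $O^\gamma_j\notin\cB$ for all $j\in a_{\gamma+1}[U']$. Choose $g\in V$ with $A_\gamma\setminus g(j)\subset A_{O^\gamma_j}$ for all $j$. By \eqref{E}, the set $U=U'\cap U_\gamma\cap\{k:a_\gamma(k)>g(a_{\gamma+1}(k))\}$ works.
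\end{proof}

\begin{propo}\label{noimage}
In a tame extension in which $u$ generates an ultrafilter, let $v$ be a P-point no image of which contains $W$. Then $u$ and $v$ have no common free image.
\end{propo}

\begin{proof}
Suppose that $v'=h(u)$ is a free image of $v$. It is a P-point, and no image of it contains $W$. By (S2), for every cascade $O$ there is $A_O\in W$ with $h[O[A_O]]\notin v'$.

By (S3) there is a sequence in $V$ of sets $X_j\in u$ with $h\ge j$ on $X_j$. So by \eqref{coinitial} there is $\xi$ with $a_\xi\le h$ on $U_\xi$. Apply Proposition \ref{cover} with $\cB=\emptyset$ to get $\gamma>\xi$ and $U$. Some $Z\in v'$ meets each of the sets $h[O^\gamma_j[A_{O^\gamma_j}]]$ in a finite set. Hence there is $g$ such that $a_\xi\le h\le g\circ a_{\gamma+1}$ on $U\cap U_\xi\cap h^{-1}[Z]$. This contradicts the definition of $u$.
\end{proof}

\section{Destruction of P-points}

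We need a forcing that destroys a given P-point and in which \emph{every} fusion sequence has a lower bound. This will allow us to run a fusion inside a model before the genericity of $u$ is invoked. Shelah obtained fusions of this kind in \cite{Nwd} by letting conditions pass to quotients of the ultrafilter. We borrow that idea, although the forcing is different.

Let $2^k$ be the set of binary strings of length $k$, and let $\Omega=\prod_{k<\omega}2^k$. We write $[\sigma]$ for the basic clopen set given by $\sigma\in\prod_{k<n}2^k$. Let $v$ be a P-point. A point $c\in\Omega$ \emph{realizes} a string $w$ if $\{k:w\subset c(k)\}\in v$. Let $Q_v$ consist of the nonempty closed $K\subset\Omega$ such that, for each $w$, the points realizing $w$ are dense in $K$. It is ordered by inclusion.

Finite unions of conditions are conditions, and so are their nonempty intersections with clopen sets. If $K$ is covered by finitely many conditions, then these are predense below $K$. For a model $N$, call $K$ \emph{$N$-compact} if, for each dense open $D\in N$, it is covered by finitely many members of $D\cap N$. Such a $K$ is $N$-generic, and it forces each name in $N$ for a ground model object into a finite set.

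A \emph{block map} for $v$ is a pair $(B,\phi)$ with the following properties.
\begin{itemize}
\item $B=\langle B_m\rangle$ consists of nonempty finite sets, $\max B_m<\min B_{m+1}$, and $\bigcup_mB_m\in v$.
\item $\phi:\Omega\to\Omega$ is continuous, and $y(m)\subset\phi(y)(k)$ whenever $k\in B_m$.
\end{itemize}
Then $v_B=\{C:\bigcup_{m\in C}B_m\in v\}$ is a P-point. The map $\phi$ is one-to-one, and $y$ realizes $w$ for $v_B$ exactly when $\phi(y)$ realizes $w$ for $v$. So $K\mapsto\phi[K]$ is an isomorphism of $Q_{v_B}$ onto the part of $Q_v$ below $\phi[\Omega]$. If $(B',\phi')$ is a block map for $v_B$, then $\phi\circ\phi'$, with the blocks $\bigcup_{m\in B'_i}B_m$, is a block map for $v$.

\begin{propo}\label{block}
Every $K\in Q_v$ contains the range of a block map.
\end{propo}

\begin{proof}
We describe a strategy for player I in (S1). Before round $m$ he has $n_m$ and sequences $\sigma_y$ of length $n_m$, for $y\in\prod_{i<m}2^i$, with $K\cap[\sigma_y]\ne\emptyset$. For each such $y$ and each $w\in2^m$ he picks $c_{y,w}\in K\cap[\sigma_y]$ realizing $w$. He plays the set of $k\ge n_m$ such that $w\subset c_{y,w}(k)$ for all $y$ and $w$. Let $B_m$ be a nonempty finite subset of it containing the answer. He takes $n_{m+1}>\max B_m$ and $\sigma_{y\cat w}=c_{y,w}\res n_{m+1}$. A play won by II gives the block map $\phi(y)=\bigcup_m\sigma_{y\res m}$.
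\end{proof}

The next proof adapts Shelah's argument for destroying a P-point; compare \cite[Section 4.4]{BJ}.

\begin{propo}\label{kill}
If $Q_v*\dot R$ is bounding, then it forces that no P-point contains $v$.
\end{propo}

\begin{proof}
Let $c$ be the generic point of $\Omega$, and suppose that $v'\supset v$ is a P-point. There are $z\in2^\omega$, $X\in v'$ and a function $f$ such that $z\res n\subset c(k)$ for all $n$ and all $k\in X\setminus f(n)$. There are also $i<2$ and $l_0<l_1<\cdots$ such that $z$ takes the value $i$ in each interval $[l_n,l_{n+1})$. By bounding, we may assume that a condition $(K,\dot r)$ forces this with $f$, $i$ and $\langle l_n\rangle$ in the ground model.

Take a block map $(B,\phi)$ into $K$, and $m_0<m_1<\cdots$ with $m_n\ge l_{n+1},f(l_{n+1})$. Let $L$ be the set of $y\in\Omega$ such that $y(m)$ is constantly $1-i$ on $[l_n,l_{n+1})$ whenever $m_n\le m<m_{n+1}$. Then $L\in Q_{v_B}$, and $(\phi[L],\dot r)$ forces that $X$ is disjoint from $\bigcup_{m\ge m_0}B_m\in v$. This is a contradiction.
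\end{proof}

To keep a point realizing $w$ through infinitely many extensions, we keep two points such that at each coordinate one of them extends $w$. This is a closed requirement, and one of the two points must realize $w$.

A block map is \emph{$n$-pure} if $B_m=\{m\}$ for all $m<n$; then $\phi(y)\res n=y\res n$. A \emph{$w$-pair} is a triple $(B,\phi_0,\phi_1)$ such that both $(B,\phi_\varepsilon)$ are $|w|$-pure block maps and
$$\text{for each }k\notin\textstyle\bigcup_mB_m\text{ there is }\varepsilon<2\text{ with }w\subset\phi_\varepsilon(y)(k)\text{ for all }y.$$
Triples are composed componentwise. A composition of $w$-pairs is a $w$-pair.

\begin{propo}\label{pair}
For every string $w$ and every model $N\ni v$ there is a $w$-pair both of whose ranges are $N$-compact.
\end{propo}

\begin{proof}
We first claim that, for $n\ge|w|$ and dense open sets $D_0,D_1$, there is an $n$-pure $w$-pair with $\phi_\varepsilon[[\sigma]]\in D_\varepsilon$ for both $\varepsilon$ and all $\sigma$ of length $n$. It suffices to treat one $(\varepsilon,\sigma)$. Indeed, we can then compose finitely many pairs, pulling back the dense sets each time, because $n$-pure maps send each $[\sigma]$ into itself.

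Take a block map $(B',\psi)$ into a member of $D_\varepsilon$ contained in $[\sigma]$. Let $B_m=\{m\}$ for $m<n$, and $B_m=B'_m$ for $m\ge n$. Let $\theta(y)(k)$ be $y(m)$ if $k\in B_m$, and $w$ if $k$ is in no block, in both cases padded with zeros. Put $\phi_{1-\varepsilon}=\theta$, and let $\phi_\varepsilon$ be $\psi$ on $[\sigma]$ and $\theta$ elsewhere. This proves the claim.

Now list the dense open sets in $N$ as $\langle D^i\rangle$. Player I maintains $w$-pairs $(B^i,\phi^i_0,\phi^i_1)\in N$, starting from the identity, and in round $i$ he plays $\bigcup_mB^i_m$. He then takes $n_i\ge|w|$, larger than the earlier numbers $n_{i'}$, such that the answer is contained in $\bigcup_{m<n_i}B^i_m$ and both $\phi^i_\varepsilon(y)\res i$ depend only on $y\res n_i$. Using the claim in $N$, he composes with an $n_i$-pure $w$-pair so that $\phi^{i+1}_\varepsilon[[\sigma]]\in D^i$ for both $\varepsilon$ and all $\sigma$ of length $n_i$.

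Consider a play won by II. The blocks stabilize to a sequence $B$ whose union is in $v$. The maps converge uniformly to block maps $(B,\phi_\varepsilon)$, with $\rng\phi_\varepsilon\subset\rng\phi^i_\varepsilon$ for all $i$. So both ranges are $N$-compact. If $k$ is in no block of $B$ and $n_i>k$, then $k$ is in no block of $B^i$. Hence the limit is a $w$-pair.
\end{proof}

Fix a list $\langle(\sigma_i,w_i):i<\omega\rangle$ in which every pair $(\sigma,w)$ occurs infinitely often. A \emph{frame} is a nonempty finite sequence $p$ of triples $(B,\phi_0,\phi_1)$, where both $(B,\phi_\varepsilon)$ are block maps for $v$. Let $K(p)$ be the union of the ranges of all these maps, and put $q\le p$ if $K(q)\subset K(p)$. By Proposition \ref{block}, the frames form a forcing equivalent to $Q_v$, of size continuum.

Let $p$ have length $n$. A frame $q\le p$ of length $n+1$ is a \emph{step} from $p$ if
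\begin{itemize}
\item for each $i<n$, $q(i)$ is the composition of $p(i)$ with a $w_i$-pair;
\item both ranges in $q(n)$ are contained in $[\sigma_n]$, provided that $K(p)$ meets $[\sigma_n]$.
\end{itemize}
We write $q\le^*p$ if $q$ is reached from $p$ by finitely many steps, possibly none.

\begin{propo}\label{frames}
For every model $N\ni v,p$ there is $q\le^*p$ such that $K(q)$ is $N$-compact. In particular $Q_v$ is proper and bounding. Every $\le^*$-decreasing $\omega$-sequence of frames has a lower bound.
\end{propo}

\begin{proof}
For the first statement, use Proposition \ref{block} in $N$ to append a suitable last triple to $p$. Then compose the $i$-th triple, for each $i$, with a $w_i$-pair given by Proposition \ref{pair}.

For the last statement, we may assume that each $p_{n+1}$ is a step from $p_n$. We show that the nonempty compact set $K=\bigcap_nK(p_n)$ is in $Q_v$. Let $K$ meet $[\sigma]$ and let $w$ be a string. Choose $i\ge|p_0|$ with $(\sigma_i,w_i)=(\sigma,w)$. Let $(B,\phi_0,\phi_1)$ be the $i$-th triple at the moment when it first appears. Its ranges lie in $[\sigma]$.

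Let $C_n$ be the set of $(y_0,y_1)\in\Omega^2$ such that $\phi_0(y_0),\phi_1(y_1)\in K(p_n)$ and, for every $m\ge|w|$, one of $y_0(m),y_1(m)$ extends $w$. These sets are compact and decreasing. For large $n$, the triple $p_n(i)$ is the composition of $(B,\phi_0,\phi_1)$ with a $w$-pair $(B',\psi_0,\psi_1)$. If $w\subset y(m)$ for all $m\ge|w|$, then $(\psi_0(y),\psi_1(y))\in C_n$. So there is $(y_0,y_1)\in\bigcap_nC_n$. One of the $y_\varepsilon$ realizes $w$ for $v_B$, and then $\phi_\varepsilon(y_\varepsilon)\in K\cap[\sigma]$ realizes $w$.
\end{proof}

The following proposition will give the preservation of both $W$ and $u$. It rests on the familiar separation of two ultrafilters by alternating intervals, used for instance in \cite{BS}.

\begin{propo}\label{alternate}
Let $u'$ be an ultrafilter with $f(u')\ne f(v)$ for all finite-to-one $f$. Let $R\subset Q_v$ be countable and closed under nonempty intersections with the sets $[\sigma]$, and let $D_j\subset Q_v$ be open for $j<\omega$. Suppose that for each $K\in R$ there is $n(K)$ such that, for every $n$, some extension of $K$ in $R$ belongs to all $D_j$ with $n(K)\le j<n$. Then for each $K_0\in R$ there are $L\le K_0$ and $C\in u'$ such that $D_j$ is predense below $L$ for all $j\in C$.
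\end{propo}

\begin{proof}
For $K\in R$ and each string $w$ pick $c_{K,w}\in K$ realizing $w$. Let $Z\in v$ be almost contained in all the sets $\{k:w\subset c_{K,w}(k)\}$. Choose finite sets $\{K_0\}=R_0\subset R_1\subset\dots\subset R$ and numbers $0=n_0<n_1<\cdots$ such that, for all $K\in R_i$ and $|w|\le i$:
\begin{itemize}
\item $n(K)\le n_{i+1}$, and $w\subset c_{K,w}(k)$ for all $k\in Z\setminus n_{i+1}$;
\item $R_{i+1}$ contains $K\cap[c_{K,w}\res n_{i+1}]$, and an extension of $K$ that belongs to all $D_j$ with $n(K)\le j<n_{i+1}$.
\end{itemize}
Let $I_i=[n_i,n_{i+1})$. Apply the hypothesis on $u'$ to the two maps sending $I_i$ to $\lfloor i/2\rfloor$ and to $\lceil i/2\rceil$. We find that $v$ and $u'$ contain unions of intervals $I_i$ such that no interval of one union is equal or adjacent to an interval of the other. So there are $i_0<i_1<\cdots$ such that, with $I'_m=\bigcup\{I_i:i_m<i<i_{m+1}\}$,
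$$\bigcup_mI'_{2m}\in v\qquad\text{and}\qquad C=\bigcup_mI'_{2m+1}\in u'.$$

Define finite sets $\cE_m\subset R_{i_m}$, starting from $\cE_0=\{K_0\}$. To get $\cE_{2m+1}$, replace each $K\in\cE_{2m}$ by the sets $K\cap[c_{K,w}\res n_{i_{2m+1}}]$ for $w\in2^m$. The points $c$ of such a set satisfy $w\subset c(k)$ for all $k\in Z\cap I'_{2m}$. To get $\cE_{2m+2}$, replace each $K\in\cE_{2m+1}$ by an extension that belongs to $D_j$ for all $j\in I'_{2m+1}$.

Put $L=\bigcap_m\bigcup\cE_m$. It remains to check that $L\in Q_v$. If $L$ meets $[\sigma]$ and $m\ge|w|$ is large, then some member of $\cE_{2m+1}$ is contained in $[\sigma]$. Follow its replacements, always using strings that extend $w$. The intersection of the resulting chain contains a point of $L\cap[\sigma]$ realizing $w$.
\end{proof}

\begin{cor}\label{presW}
If a Ramsey ultrafilter $W'$ is not an image of $v$, then $Q_v$ forces that $W'$ generates an ultrafilter.
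\end{cor}

\begin{proof}
Say that $K$ favours a name $\dot X$ if there is $A_K\in W'$ each finite subset of which is forced into $\dot X$ by some extension of $K$. Deciding $\dot X$ along a decreasing sequence, we see that each condition favours $\dot X$ or its complement. If $K$ does not favour $\dot X$, neither do its extensions. So, after extending a given $K_0$ and possibly complementing $\dot X$, we may assume that all $K\le K_0$ favour $\dot X$.

Let $R\ni K_0$ be a countable set of extensions of $K_0$, closed under nonempty intersections with the $[\sigma]$ and under a choice of witnesses for favouring. Let $A\in W'$ be almost contained in $A_K$ for all $K\in R$. Let $D_j$ consist of the conditions forcing $A\cap\{j\}\subset\dot X$. Proposition \ref{alternate} applies to $u'=W'$, because free images of $W'$ are isomorphic to $W'$. It gives $C\in W'$ and $L\le K_0$ forcing $A\cap C\subset\dot X$.
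\end{proof}

\section{Existence of $J$-ultrafilters without P-points}

In $V$, let $\langle\bP_\alpha:\alpha\le\omega_2\rangle$ be a countable support iteration whose $\beta$-th iterand is the forcing of frames for a P-point $v_\beta$. We choose the $v_\beta$ by $\diamondsuit$ in the usual way \cite[Section 4.4]{BJ}, so that every P-point of the final model contains some $v_\beta$. Let $G$ be generic, and let $G_\alpha$ be its restriction to $\bP_\alpha$. By (S4) and Proposition \ref{kill}, there are no P-points in $V[G]$.

For a finite $F\subset\alpha$, write $q\le_Fp$ if $q\le p$ and $q\res\beta\Vdash q(\beta)\le^*p(\beta)$ for all $\beta\in F$. This relation is transitive. Fix an enumeration of the support of each condition. A finite or infinite sequence $\langle p_i\rangle$ is a \emph{fusion sequence} if $p_{i+1}\le_{F_i}p_i$, where $F_i$ consists of the first $i$ elements of each of the supports of $p_0,\dots,p_i$.

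\begin{propo}\label{iteration}
Let $p\in\bP_\alpha$ and let $F\subset\alpha$ be finite.
\begin{enumerate}
\item[(a)] Every infinite fusion sequence has a lower bound.
\item[(b)] If $\dot x$ names an element of $V$, then some $q\le_Fp$ forces $\dot x$ into a finite set from $V$.
\item[(c)] Let $F\subset\beta\le\alpha$. Suppose $q_0\le_Fp\res\beta$ forces that $\dot r\in\bP_\alpha$, $\dot r\le p$ and $\dot r\res\beta\in G_\beta$. Then some $q\le_Fp$ with $q\res\beta\le q_0$ forces $\dot r\in G_\alpha$.
\item[(d)] If $p$ forces that $\dot\cB$ is large, then some $q\le_Fp$ forces $O\in\dot\cB$ for a single cascade $O$.
\end{enumerate}
\end{propo}

\begin{proof}
(a) Define the lower bound coordinate by coordinate, using Proposition \ref{frames}.

(b) and (c). First, (b) for $\bP_\beta$ and $F$ implies (c). Indeed, let $q\res\beta\le_Fq_0$ force $\dot r\in\{r_1,\dots,r_n\}$. For $\xi\ge\beta$ let $q(\xi)$ be the name that equals $r_i(\xi)$ when $\dot r=r_i$. The support of $q$ is countable, and $q$ is as required.

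We prove (b) by induction on $|F|$, the case $F=\emptyset$ being trivial. Let $\beta=\max F$, and suppose first that $\alpha=\beta+1$. By Proposition \ref{frames} there are $\bP_\beta$-names for a frame $\le^*p(\beta)$ and for a finite subset of $V$ into which this frame forces $\dot x$. Apply the inductive hypothesis to the second name and to $F\setminus\{\beta\}$. For a general $\alpha$, take a $\bP_{\beta+1}$-name $\dot r$ as in (c) for a condition deciding $\dot x$, and use the construction of the previous paragraph.

(d) Take a model $N$ containing $\bP_\alpha$, $p$, $F$ and a name for a club witnessing largeness, with $\gamma=N\cap\omega_1\in E$. There is an $N$-generic $q'\le_Fp$. To get it, use Proposition \ref{frames} at the coordinates in $F$, and between them the usual extension lemma for $N$-generic conditions \cite[Chapter III]{PIF}. Then $q'$ forces that $\gamma$ accepts $\dot\cB$. By (b), some $q\le_Fq'$ forces that one of finitely many sets $U^1,\dots,U^n\in u$ witnesses this. Take $O=O^\gamma_j$ for any $j\in a_{\gamma+1}[U^1\cap\dots\cap U^n]$.
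\end{proof}

A \emph{move} is a triple $(O,e,x)$, where $O$ is a cascade with $d(O)=\{\beta_0>\dots>\beta_{l-1}\}$, the set $e\subset d(O)$ is nonempty, and $x\in[\omega]^l$. Its \emph{point} is $O(x)$. Its \emph{branching nodes} are the triples $(O,e,x\res i)$ with $\beta_i\in e$. A \emph{position} is a finite sequence of moves. A tree $\cG$ of positions is \emph{rich} if it is nonempty and each $S\in\cG$ satisfies the following.
\begin{enumerate}
\item[(R1)] For every branching node $(O,e,t)$ of a move in $S$, there is $A\in W$ such that $S\cat(O,e,t\cat y)\in\cG$ for all $y\subset A$ of the appropriate size.
\item[(R2)] For every nonempty finite $e\subset\omega_1$, the following set is large: the set of $O$ with $e\subset d(O)$ for which there is $A\in W$ such that $S\cat(O,e,x)\in\cG$ for all $x\in[A]^{|d(O)|}$.
\end{enumerate}
The next proposition is our substitute for selectivity.

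\begin{propo}\label{rich}
In $V[G_\alpha]$, every rich tree has an infinite branch whose set of points belongs to $u$.
\end{propo}

\begin{proof}
Let $p$ force that $\dot\cG$ is rich. In $V$, let $T$ be the tree of finite fusion sequences $p=p_0,\dots,p_n$, accompanied by moves $m_0,\dots,m_{n-1}$ such that $p_i\Vdash\langle m_0,\dots,m_{i-1}\rangle\in\dot\cG$ for all $i\le n$. Let $Y_\tau$ be the set of points of the moves in $\tau$.

By Proposition \ref{iteration}(d) and (b), the cascade in (R2) and the set $A$ in (R1) or (R2) can be fixed by a $\le_F$-extension; for $A$ we intersect the finitely many candidates. So each node of $T$ can be extended in either of two ways:
\begin{itemize}
\item by a move with any prescribed $e$;
\item by a move $(O,e,t\cat y)$, where $(O,e,t)$ is any prescribed branching node of an earlier move and $\min y$ is as large as we wish.
\end{itemize}
Let $N$ be a model containing $T$. By elementarity we can build a branch of nodes from $N$ that uses the first option for every nonempty finite $e\subset N\cap\omega_1$, and the second infinitely often, with $\min y$ tending to infinity, for every branching node that appears.

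Given such an $e$, let $O$ be a cascade used with it. Among the moves $(O,e,x)$ of the branch we can choose $x$ fast at all places $i$ with $\beta_i\in e$. So the set of points of the branch is $\cF_{N\cap\omega_1}$-positive. By Proposition \ref{branch}, some branch of $T$ has its set of points in $u$. A lower bound of its fusion sequence extends $p$ and forces the conclusion.
\end{proof}

Fix $\alpha^*<\omega_2$. We now choose $W$. For $\beta<\alpha^*$, the P-point $v_\beta$ has at most $\aleph_1$ images in $V[G_\beta]$, and each contains at most one ultrafilter of $V_0$. By the $\aleph_2$-cc and (S2), there is a Ramsey ultrafilter $W\in V_0$ such that it is forced that no image of any $v_\beta$, $\beta<\alpha^*$, contains $W$. By Corollary \ref{presW} and (S4), all the extensions $V[G_\alpha]$, $\alpha\le\alpha^*$, are tame for this $W$.

\begin{thm}\label{presu}
For every $\alpha\le\alpha^*$, $u$ generates an ultrafilter in $V[G_\alpha]$.
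\end{thm}

\begin{proof}
We use induction on $\alpha$. Let $p$ force that $\dot X\subset\omega$ meets every member of $u$. We must find an extension forcing that $\dot X$ contains a member of $u$.

Let $\beta<\alpha$, and work in $V[G_\beta]$. For $r\le p$ in the quotient $\bP_\alpha/G_\beta$, let $\cB_r$ be the set of cascades $O$ such that some $r'\le r$ forces $O[A]\subset\dot X$ for some $A\in W$. We claim that
\begin{equation}\label{secure}
\cB_r\text{ is large.}
\end{equation}
Otherwise, pass to an extension $V[G_\alpha]$ with $r\in G_\alpha$. There $W$ generates a Ramsey ultrafilter, so for each $O\notin\cB_r$ there is $A_O\in W$ with $O[A_O]\cap X=\emptyset$. Proposition \ref{cover} then gives a member of $u$ disjoint from $X$, a contradiction.

\smallskip
\emph{Case 1: $\alpha$ is a limit.} In $V$, let $T$ be the tree of finite fusion sequences $p=p_0,\dots,p_n$, accompanied by sets $Y_0,\dots,Y_{n-1}$ such that $p_{i+1}\Vdash Y_i\subset\dot X$. Associate with each node the union of its sets.

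We show that, for any finite $e\subset\omega_1$, a node can be extended so that $Y_n=O[A]$, with $e\subset d(O)$ and $A\in W$. Choose $\beta<\alpha$ with $F_n\subset\beta$. By \eqref{secure} and Proposition \ref{iteration}(d) and (b), there are such $O$ and $A$, and $q_0\le_{F_n}p_n\res\beta$, such that $q_0$ forces that some $r\le p_n$ in the quotient forces $O[A]\subset\dot X$. Proposition \ref{iteration}(c) gives $p_{n+1}$.

By elementarity, the hypothesis of Proposition \ref{branch} holds. So some branch has $\bigcup_iY_i\in u$, and a lower bound of its fusion sequence forces this set into $\dot X$.

\smallskip
\emph{Case 2: $\alpha=\beta+1$.} Work in $V[G_\beta]$, with $p\res\beta\in G_\beta$, and put $v=v_\beta$ and $K_0=K(p(\beta))$. For $K\le K_0$ in $Q_v$ and $O\in\cB_K$, fix $K^O\le K$ and $A_{K,O}\in W$ such that $K^O\Vdash O[A_{K,O}]\subset\dot X$.

Assign to each position $S$ a finite set $R_S\subset Q_v$. Let $R_\emptyset=\{K_0\}$. To get $R_{S\cat(O,e,x)}$, add to $R_S$, for each $K\in R_S$, all nonempty sets $K\cap[\sigma]$ with $|\sigma|\le|S|$, and also $K^O$ if it is defined. Let $\cG$ consist of the positions $S$ with the following property: if $(O,e,x)$ occurs in $S$, and $j$ is the index of the first move of $S$ that uses $O$, then $O\in\cB_K$ and $x\subset A_{K,O}$ for all $K\in R_{S\res j}$. Clearly (R1) holds, and (R2) follows from \eqref{secure}.

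Take a branch $b$ given by Proposition \ref{rich}, with set of points $Y\in u$. If the $j$-th move of $b$ uses a cascade $O$ for the first time, let $Y_j$ be the set of points of all the moves of $b$ that use $O$. Otherwise let $Y_j=\emptyset$. Let $D_j$ be the set of conditions forcing $Y_j\subset\dot X$. Each $K\in R_{b\res j}$ has an extension in $R_{b\res(j+1)}\cap D_j$. So $R=\bigcup_jR_{b\res j}$ and the sets $D_j$ are as in Proposition \ref{alternate}.

For $k\in Y$ let $h(k)$ be the least $j$ with $k\in Y_j$. If $h(u)$ is principal, then some $Y_j$ contains a member of $u$, and an extension of $K_0$ in $D_j$ finishes the proof. Otherwise, by Proposition \ref{noimage}, we may apply Proposition \ref{alternate} to $u'=h(u)$. We get $C\in h(u)$ and $L\le K_0$ forcing $Y\cap h^{-1}[C]\subset\dot X$.
\end{proof}

Mathias \cite{Mathias} proved that a Ramsey ultrafilter meets every tall analytic ideal. The next theorem is the corresponding statement for $u$.

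\begin{thm}\label{analytic}
In $V[G_{\alpha^*}]$, let $\cA$ be an analytic hereditary family of subsets of $\omega$ that contains an $\cF_\gamma$-positive set for every $\gamma<\omega_1$. Then $\cA\cap u\ne\emptyset$.
\end{thm}

\begin{proof}
Let $\Phi:\omega^\omega\to\cA$ be a continuous surjection. Let $O$ be a cascade with $d(O)=\{\beta_0>\dots>\beta_{l-1}\}\supset e$. By downward recursion on an increasing tuple $t$ we define when $Y$ \emph{fills} $(O,e,t)$ \emph{within} $A$:
\begin{itemize}
\item if $|t|=l$, this means that $O(t)\in Y$;
\item if $|t|<l$, it means that $Y$ fills $(O,e,t\cat n)$ within $A$ for some $n\in A$ above $t$, and for infinitely many such $n$ if $\beta_{|t|}\in e$.
\end{itemize}
If $Y$ fills a branching node within $A$, and $A\subset^*A'$, then it fills this node within $A'$. This is because finitely many successors can be discarded, and the entries of a tuple increase.

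Let $S$ be a position, $\rho\in\omega^{<\omega}$, $A\in W$ and $\gamma<\omega_1$. An \emph{$(A,\gamma)$-solution} for $(S,\rho)$ is a set $Y=\Phi(z)$, with $\rho\subset z$, which is $\cF_\gamma$-positive, contains the points of $S$, and fills all the branching nodes of $S$ within $A$. The pair $(S,\rho)$ is \emph{alive} if it has an $(A,\gamma)$-solution for all $A$ and $\gamma$. Otherwise it is \emph{dead}, and any $(A,\gamma)$ without a solution is a \emph{witness}. Since $W$ generates a P-point, countably many dead pairs always have a common witness.

The pair $(\emptyset,\emptyset)$ is alive by assumption. Let $(S,\rho)$ be alive. We prove three claims.

\smallskip
1) \emph{Some $(S,\rho\cat n)$ is alive.} Otherwise a common witness for these pairs would be a witness for $(S,\rho)$.

\smallskip
2) \emph{For each branching node $(O,e,t)$ of $S$ there is $A'\in W$ such that $(S\cat(O,e,t\cat y),\rho)$ is alive for all $y\subset A'$ of the appropriate size.} Otherwise, by the Ramsey property, there is $A'\in W$ for which all these pairs are dead. Let $(A,\gamma)$, with $A\subset A'$, be a common witness, and let $Y$ be an $(A,\gamma)$-solution for $(S,\rho)$. As $Y$ fills $(O,e,t)$, there is $y\subset A$ such that $Y$ fills, within $A$, every node from $t$ up to the maximal node $t\cat y$. Then $Y$ is an $(A,\gamma)$-solution for $(S\cat(O,e,t\cat y),\rho)$, a contradiction.

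\smallskip
3) \emph{For each $e$, the set $\cB$ of cascades $O$ with $e\subset d(O)$, for which there is $A'\in W$ such that $(S\cat(O,e,x),\rho)$ is alive for all $x\in[A']^{|d(O)|}$, is large.} Suppose not. For $O\notin\cB$ with $e\subset d(O)$, choose $A_O\in W$ and $\gamma_O$ such that $(A_O,\gamma_O)$ is a witness for all the pairs $(S\cat(O,e,x),\rho)$ with $x\subset A_O$. For other $O$ put $A_O=\omega$. Let $e^+=e\cup\{\beta+1:\beta\in e\}$.

Proposition \ref{cover} and Theorem \ref{presu} give $\gamma>\max e^+$ and $U\in u$. Write $O_j=O^\gamma_j$, and consider only $j\in a_{\gamma+1}[U]$. Shrinking $U$, we may assume that $e^+\subset d(O_j)$ for all these $j$. Choose $A\in W$ almost contained in all $A_{O_j}$. Choose $\gamma'$ above $\gamma+1$ and all $\gamma_{O_j}$, such that $U\in\cF_{\gamma'}$. Let $Y$ be an $(A,\gamma')$-solution for $(S,\rho)$.

By Proposition \ref{positive}, applied in $V[G_{\alpha^*}]$, the set $Y\cap U$ contains the range of an $(e^+\cup\{\gamma+1\})$-cascade. Fixing the first entry, we get $j$ and an $e^+$-cascade $O'$ with $\rng O'\subset Y\cap O_j[A_{O_j}]$. Let $Z=O_j^{-1}[\rng O']$ and $d(O_j)=\{\beta_0>\dots>\beta_{l-1}\}$.

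Let $x\in Z$ and $\beta_i\in e$. Then $\beta_{i-1}=\beta_i+1$. In $\rng O'$ there are infinitely many points with the same value of $a_{\beta_i+1}$ as $O_j(x)$ and with distinct values of $a_{\beta_i}$. So the tuples $x'\in Z$ with $x'\res i=x\res i$ take infinitely many values $x'(i)$. By downward induction, $Y$ fills $(O_j,e,t)$ within $A_{O_j}$ for every initial segment $t$ of a member of $Z$. Thus, for any $x\in Z$, the set $Y$ is an $(A_{O_j},\gamma_{O_j})$-solution for $(S\cat(O_j,e,x),\rho)$, a contradiction.

\smallskip
Now define a tree $\cG$, and sequences $\rho_S$ of length $|S|$ for $S\in\cG$, with $(S,\rho_S)$ alive. Start from the empty position. Put $S\cat m$ into $\cG$ when $(S\cat m,\rho_S)$ is alive, and use 1) to choose $\rho_{S\cat m}\supset\rho_S$. By 2) and 3), $\cG$ is rich. Let $b$ be a branch whose set of points $Y$ is in $u$, and let $z=\bigcup_n\rho_{b\res n}$. The points of $b\res n$ lie in $\Phi(z_n)$ for some $z_n\supset z\res n$. By continuity $Y\subset\Phi(z)$, and so $Y\in\cA$.
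\end{proof}

By the proof of Proposition \ref{positive}, a set belongs to $\cS_\alpha$ exactly when one of its projections to finitely many coordinates belongs to the corresponding Fubini power of Fin. So $\cS_\alpha$ is Borel, uniformly in a code for $\alpha$. For an analytic $J$ the statement ``$J\le_K\cS_\alpha$ for some $\alpha<\omega_1$'' is therefore $\Sigma^1_2$ in a code for $J$, and it is absolute by Shoenfield's theorem.

\begin{thm}\label{model}
There is a generic extension in which $\mathfrak c=\aleph_2$, there are no P-points, and some ultrafilter generated by $\aleph_1$ sets is a $J$-ultrafilter for every analytic hereditary family $J$ on a countable set that is not Kat\v etov below any $\cS_\alpha$, $\alpha<\omega_1$.
\end{thm}

\begin{proof}
First force the hypotheses on $V_0$, and then pass to $V[G]$. There are no P-points there, so CH fails, and $\mathfrak c=\aleph_2$ by (S4). Since $\alpha^*<\omega_2$ was arbitrary, $u$ generates an ultrafilter in $V[G]$ by Theorem \ref{presu}.

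Let $J$ be a family on $X$ as in the statement, and let $f:\omega\to X$. Choose $\alpha^*<\omega_2$ such that $f$ and a code for $J$ lie in $V[G_{\alpha^*}]$, and work there. The family $\cA=\{Y:f[Y]\in J\}$ is analytic and hereditary. If it contained no $\cF_\gamma$-positive set for some $\gamma>0$, then $f$ and Proposition \ref{universal} would give $J\le_K\cS_{\gamma+1}$, contrary to absoluteness. By Theorem \ref{analytic}, $f[U]\in J$ for some $U\in u$.
\end{proof}

\begin{thm}\label{main}
For an analytic hereditary family $J$ on a countable set, in particular for an analytic ideal, the following are equivalent.
\begin{enumerate}
\item[(1)] $J\le_K\cS_\alpha$ for some $\alpha<\omega_1$.
\item[(2)] In every generic extension, each $J$-ultrafilter has a P-point below it in the Rudin--Keisler order.
\item[(3)] In every generic extension, if there is a $J$-ultrafilter then there is a P-point.
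\end{enumerate}
\end{thm}

\begin{proof}
Statement (1) is absolute. It implies (2) by Proposition \ref{zfc}, and (2) clearly implies (3). If (1) fails, then (3) fails in the extension given by Theorem \ref{model}.
\end{proof}

Condition (1) can be tested by thinning out cascades. In the examples we regard the dual of $\cS_\alpha$ as the filter of a system, and we let $d_j$ increase to $\alpha$.

\begin{ex}\label{discrete}
The family of discrete subsets of $\mathbb Q\cap[0,1]$ is not Kat\v etov below any $\cS_\alpha$.
\end{ex}

\begin{proof}
Join $d_j$-cascades, $j<\omega$, under a new root. The maximal nodes of any subcascade give a positive set. So it suffices to show that each map $f$, from the maximal nodes of a sequential cascade to $[0,1]$, has a discrete range on some subcascade.

Put a free ultrafilter on the successors of each non-maximal node. Iterated sums give an ultrafilter $p_t$ on the maximal nodes above each node $t$. Let $z_t$ be the $p_t$-limit of $f$. Call $t$ trivial if $f$ is constant on a member of $p_t$; maximal nodes are trivial. If $t$ is not trivial, then $z_{t'}\to z_t$ along its successors $t'$, and for each $z$ the trivial successors with $z_{t'}=z$ form a set outside the ultrafilter.

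Starting from the root, choose nodes one at a time, so that each chosen nontrivial node receives infinitely many successors. When a trivial $t$ is chosen, fix a closed ball around $z_t$ that omits $z_{t'}$ for all previously chosen $t'$. By the previous paragraph we can always take the new $z_t$ outside all the earlier balls, and, for trivial $t$, different from all the earlier values. Above each chosen trivial $t$ keep a subcascade on which $f=z_t$. The resulting range is discrete.
\end{proof}

\begin{ex}\label{ordinal}
For $\theta<\omega_1$, the family $\{A\subset\theta:\ot A\le\omega^\omega\}$ is not Kat\v etov below any $\cS_\alpha$. On the other hand, $\{A\subset\omega^\omega:\ot A<\omega^\omega\}\le_K\cS_\omega$.
\end{ex}

\begin{proof}
Let $f:\omega^{(\alpha)}\to\theta$, and let $\lambda$ be least such that $f^{-1}[\lambda]$ is positive. If $\lambda$ is a successor, then $f$ is constant on a positive set. Otherwise let $\lambda_j$ increase to $\lambda$, and choose a $d_j$-cascade in each $f^{-1}[\lambda\setminus\lambda_j]$. Thin it out so that its image has order type at most $\omega^{|d_j|}$. The union of these cascades is positive, and each proper initial segment of its image has type less than $\omega^\omega$. The thinning is obtained by induction on the rank $l$ by the same argument, using subcascades of rank $l-1$ above distinct successors of the root.

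For the second statement, let $x\res n$ be the longest strictly decreasing initial segment of $x\in\omega^{(\omega)}$, and put $f(x)=\omega^{n-1}x(n-1)+\dots+x(0)$. For each $l$, a positive set contains an $\{0,\dots,l\}$-cascade of points that are strictly decreasing on $\{0,\dots,l\}$. Fix $x(l)$. The coefficients of $f(x)$ beyond $\omega^l$ then take finitely many values, so they are constant on a subcascade of rank $l$. The image of this subcascade has type $\omega^l$.
\end{proof}

Every countable set of reals is homeomorphic to a subset of $\mathbb Q\cap[0,1]$. So the two examples, Theorem \ref{model} and Proposition \ref{zfc} give the following.

\begin{cor}
It is consistent that there are no P-points, while there is a discrete, and hence scattered, ultrafilter that is also a strict $J_{\omega^{\omega+1}}$-ultrafilter.
\end{cor}

Finally, we point out where the method stops. It uses the P-point property of the ultrafilters to be destroyed, in Propositions \ref{noimage}, \ref{block}, \ref{pair} and \ref{alternate}. It also uses Ramsey's theorem inside the cascades. To destroy all nowhere dense ultrafilters one would presumably need cascades that branch along dense sets of rationals, and the corresponding partition theorem fails. We therefore leave the following questions.

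\begin{prob}
For which analytic ideals $J$ does the existence of a $J$-ultrafilter imply the existence of a nowhere dense ultrafilter? Does the existence of an ordinal ultrafilter imply it?
\end{prob}

\begin{prob}
Does the existence of a scattered ultrafilter imply the existence of a discrete one?
\end{prob}

\end{document}
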